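\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Compact}{\mathfrak{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A short proof that parabolic induction and restriction are locally adjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P=LN$ be a parabolic subgroup of a real reductive group $G$. Clare, Crisp and Higson proved that the correspondences between $C^*_r(G)$ and $C^*_r(L)$ that implement parabolic induction and restriction are locally adjoint. They deduced that the two functors are two-sided adjoints on tempered unitary representations. We shall derive both results directly from the construction of the restriction correspondence, using little more than positivity and the $C^*$-identity. The Haagerup tensor product, the theory of finite-index conditional expectations, and units and counits are not needed.
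\end{abstract}

\section{Introduction}

A $C^*$-algebra $A$ has two natural categories of modules: the category ${}_A\cH$ of its nondegenerate representations on Hilbert spaces, and the category $\cH_A$ of right Hilbert $A$-modules and adjointable operators. Take $A=C^*_r(G)$, where $G$ is a real reductive group, so that the objects of ${}_A\cH$ are the tempered unitary representations of $G$. If $P=LN$ is a parabolic subgroup and $B=C^*_r(L)$, then parabolic induction
\[
\Ind_P^G\colon {}_B\cH\longrightarrow {}_A\cH
\]
is the tensor product with Clare's correspondence $F=C^*_r(G/N)$ \cite{Clare}.

In \cite{CCH1} Clare, Crisp and Higson constructed a correspondence $E=C^*_r(N\backslash G)$ in the opposite direction, and with it a functor $\Res^G_P$ of parabolic restriction. The main theorem of their paper \cite{CCH2} asserts that $F$ and $E$ are \emph{local adjoints}: there are natural isomorphisms
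\[
\Compact_B(X\otimes_A F,Y)\cong\Compact_A(X,Y\otimes_B E)\qquad(X\in\cH_A,\ Y\in\cH_B)
\]
between spaces of compact operators. A consequence is that $\Res^G_P$ is both left and right adjoint to $\Ind_P^G$. We shall give a short proof of both statements. See Theorems~\ref{thm-main} and~\ref{thm-tempered}.

The proof in \cite{CCH2} passes through several theories. Blecher's theorems \cite{Blecher} express both compact operators and internal tensor products as Haagerup tensor products, which turns local adjunction into a question about operator spaces. That question is related to the finite-index conditional expectations of Frank and Kirchberg \cite{FK}. Results on finite group actions and on direct sums are then combined with a computation of $\Compact_B(F,F)$. For Hilbert spaces one goes on to construct a unit and a counit, and checks the triangle identities by means of a weak limit. An equivalent Hilbert space result, for bimodules of finite numerical index, is due to Kajiwara, Pinzari and Watatani \cite[Theorem~4.4]{KPW2}. The later treatments in \cite{CH,Crisp1,Crisp2} also rest on the Haagerup tensor product.

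Our argument consists of two observations. The first is that a finite-rank operator $X\otimes_AF\to Y$ has exactly the norm of a certain matrix over $F$, while its intended image $X\to Y\otimes_BE$ has exactly the norm of the conjugate transpose matrix over $E$. This follows from the $C^*$-identity; see Section~\ref{sec-modules}. The second is that for parabolic induction these two norms are comparable, because a sum of positive operators dominates each of its terms; see Section~\ref{sec-estimate}. The Hilbert space adjunction follows from the same comparison by the Cauchy--Schwarz inequality.

The formula for the adjunction, and the criterion that matrix norms be comparable, come from \cite{CCH2}. So does the use of the inequality $z\le\sum_w w(z)$ for a finite group action, which is of Pimsner--Popa type \cite{PP}. The first observation above is a bimodule version of the norm formula for finite-rank operators in \cite[Lemma~2.1]{KPW1}, and the rescaling in Section~\ref{sec-reps} is a familiar device (compare \cite{Paschke}). Our contribution is to show that these elementary steps suffice. They also reprove the general Theorems~3.10 and~3.15 of \cite{CCH2}; see Section~\ref{sec-converse}.

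No result of \cite{CCH2} will be assumed. Besides basic Hilbert module theory \cite{Lance} and the construction of $F$, we use only the two facts that are needed to define $E$, and hence to state the theorem: the structure theorem for reduced group $C^*$-algebras, and induction in stages. The former is deep, and we quote it from \cite{CCH1}, just as the original proof does.

\section{Background and Notation}

\subsection{Correspondences and Local Adjunctions}

Inner products are linear in the second variable. A \emph{correspondence} from $A$ to $B$ is a Hilbert $B$-module $F$ with a nondegenerate action of $A$ by adjointable operators. For $X\in\cH_A$, the Hilbert $B$-module $X\otimes_AF$ has inner product
\[
\langle x_1\otimes f_1,x_2\otimes f_2\rangle=\langle f_1,\langle x_1,x_2\rangle f_2\rangle .
\]
The Hilbert space $F\otimes_BK$, for $K\in{}_B\cH$, is defined in the same way. We write $yx^*$ for the operator $z\mapsto y\langle x,z\rangle$ between two Hilbert modules, and $\Compact$ for the closed linear span of such operators.

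\begin{definition}[{\cite[Definition~3.1]{CCH2}}]
Let $F$ be a correspondence from $A$ to $B$, and $E$ a correspondence from $B$ to $A$. A \emph{local adjunction} between them is a family of continuous linear bijections
\[
\Phi_{X,Y}\colon\Compact_B(X\otimes_AF,Y)\longrightarrow\Compact_A(X,Y\otimes_BE)
\]
that is natural in $X\in\cH_A$ and $Y\in\cH_B$. This means that
\begin{equation}\label{eq-natural}
\Phi\bigl(vT(u\otimes1)\bigr)=(v\otimes1)\Phi(T)u
\end{equation}
for all adjointable $u\colon X'\to X$ and $v\colon Y\to Y'$.
\end{definition}

\subsection{Matrices}

Let $F$ be a Hilbert $B$-module. A $p\times q$ matrix $g$ over $F$ acts by matrix multiplication as an operator $B^q\to F^p$. This gives the standard identification $M_{p,q}(F)=\Compact_B(B^q,F^p)$, and we use the operator norm on matrices. Thus $\|g\|^2=\|g^*g\|$, where
\[
g^*g=\Bigl[\,\sum_i\langle g_{ij},g_{ik}\rangle\Bigr]_{j,k}\in M_q(B).
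\]
If $F$ is a correspondence from $A$ to $B$, we identify $A^p\otimes_AF$ with $F^p$. For a matrix $a$ over $A$, or over its unitization $A^+$, the operator $a\otimes1$ is then left multiplication by $a$.

As usual we put $|u|=(u^*u)^{1/2}$ for an adjointable operator $u$. Note that $|u\otimes 1|=|u|\otimes 1$.

\begin{lemma}\label{lem-modulus}
If $u$, $S$ and $v$ are adjointable and $uSv^*$ is defined, then
\[
\|uSv^*\|=\bigl\|\,|u|\,S\,|v|\,\bigr\|.
\]
\end{lemma}

\begin{proof}
Since $(uZ)^*(uZ)=(|u|Z)^*(|u|Z)$, replacing a left-hand factor $u$ by $|u|$ does not change the norm. Take adjoints to treat the right-hand factor.
\end{proof}

\section{Adjunctions from Conjugations}

\subsection{Bounded Conjugations}

In this section $A$ and $B$ are arbitrary $C^*$-algebras, $F$ is a correspondence from $A$ to $B$, and $E$ is a correspondence from $B$ to $A$.

\begin{definition}
A \emph{conjugation} from $F$ to $E$ is a conjugate-linear bijection $f\mapsto f^\dagger$ such that
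\begin{equation}\label{eq-conj}
(afb)^\dagger=b^*f^\dagger a^*\qquad(a\in A,\ f\in F,\ b\in B).
\end{equation}
We extend it to matrices by $(g^\dagger)_{ji}=(g_{ij})^\dagger$, so that \eqref{eq-conj} holds for matrices over $A^+$, $F$ and $B^+$. The conjugation is \emph{bounded by $\lambda>0$} if
\[
\lambda^{-1}\|g\|\le\|g^\dagger\|\le\lambda\|g\|
\]
for all matrices $g$ over $F$, of all sizes.
\end{definition}

\begin{remark}
The definition is symmetric: the inverse map is a conjugation from $E$ to $F$ with the same bound. In the language of \cite{CCH2}, a bounded conjugation is an isomorphism of operator bimodules $F^*\cong E$.
\end{remark}

\subsection{Hilbert Modules}\label{sec-modules}

\begin{theorem}\label{thm-modules}
Given a conjugation from $F$ to $E$ that is bounded by $\lambda$, the formula
\[
\Phi\bigl(y(x\otimes f)^*\bigr)=(y\otimes f^\dagger)x^*
\]
defines a local adjunction, with $\|\Phi_{X,Y}\|\le\lambda$ and $\|\Phi_{X,Y}^{-1}\|\le\lambda$.
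\end{theorem}

\begin{proof}
Consider the operators
\[
T=\sum_{i=1}^n y_i(x_i\otimes f_i)^*\qquad\text{and}\qquad T'=\sum_{i=1}^n(y_i\otimes f_i^\dagger)x_i^* .
\]
Let $x\colon A^n\to X$ and $y\colon B^n\to Y$ be the rows with entries $x_i$ and $y_i$, and let $f$ be the diagonal matrix with entries $f_i$. Then
\[
T^*=(x\otimes1)\,f\,y^*\qquad\text{and}\qquad T'=(y\otimes1)\,f^\dagger x^* .
\]
We have $|x|\in M_n(A)$ and $|y|\in M_n(B)$, so we may form $g=|x|\,f\,|y|\in M_n(F)$. Since $g^\dagger=|y|\,f^\dagger\,|x|$, Lemma~\ref{lem-modulus} gives
\[
\|T\|=\|g\|\qquad\text{and}\qquad\|T'\|=\|g^\dagger\| .
\]
Hence $\lambda^{-1}\|T\|\le\|T'\|\le\lambda\|T\|$.

The pairs $(T,T')$ form a vector space. By the estimate, it is the graph of a bicontinuous linear bijection between dense subspaces of $\Compact_B(X\otimes_AF,Y)$ and $\Compact_A(X,Y\otimes_BE)$. This extends to the required isomorphism. It is natural because, for $T=y_1(x_1\otimes f_1)^*$, both sides of \eqref{eq-natural} equal $(vy_1\otimes f_1^\dagger)(u^*x_1)^*$.
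\end{proof}

\subsection{Hilbert Space Representations}\label{sec-reps}

We write $\Hom$ for spaces of bounded intertwining operators.

\begin{theorem}\label{thm-reps}
A bounded conjugation from $F$ to $E$ determines linear isomorphisms
\begin{align*}
\Hom_A(F\otimes_BK,H)&\cong\Hom_B(K,E\otimes_AH),\\
\Hom_B(E\otimes_AH,K)&\cong\Hom_A(H,F\otimes_BK),
\end{align*}
natural in $H\in{}_A\cH$ and $K\in{}_B\cH$.
\end{theorem}

\begin{proof}
We shall show that the relation
\begin{equation}\label{eq-mates}
\langle h,R(f\otimes k)\rangle=\langle S(f^\dagger\otimes h),k\rangle\qquad(h\in H,\ f\in F,\ k\in K)
\end{equation}
matches the operators $R\in\Hom_A(F\otimes_BK,H)$ bijectively with the operators $S\in\Hom_B(E\otimes_AH,K)$. The two isomorphisms are then $R\mapsto S^*$ and $S\mapsto R^*$. They are natural because, for intertwiners $u\colon H\to H'$ and $v\colon K'\to K$, the relation matches $uR(1\otimes v)$ with $v^*S(1\otimes u^*)$.

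In \eqref{eq-mates} each of $R$ and $S$ determines the other, and taking complex conjugates exchanges their roles. So it is enough to construct $S$ from $R$. Let $\lambda$ be a bound for the conjugation, and let $\xi=\sum_{i=1}^nf_i^\dagger\otimes h_i\in E\otimes_AH$. Write $f$ and $h$ for the columns with entries $f_i$ and $h_i$, and for $t>0$ put
\[
c=(f^\dagger)^*f^\dagger\in M_n(A),\qquad a=(c+t)^{1/2}\in M_n(A^+),\qquad g=a^{-1}f .
\]
Then $\|g^\dagger\|^2=\|a^{-1}ca^{-1}\|\le1$, so $\|g\|\le\lambda$, and therefore
\[
\sum_i\|g_i\otimes k\|^2=\langle k,g^*g\,k\rangle\le\lambda^2\|k\|^2 .
\]
Since $f=ag$ and $R$ is $A$-linear, the Cauchy--Schwarz inequality gives
\[
\Bigl|\sum_i\langle h_i,R(f_i\otimes k)\rangle\Bigr|
=\Bigl|\sum_i\langle(ah)_i,R(g_i\otimes k)\rangle\Bigr|
\le\lambda\|R\|\,\|ah\|\,\|k\| .
\]
But $\|ah\|^2=\|\xi\|^2+t\|h\|^2$. Letting $t\to0$, we see that the sum on the left is a well-defined bounded sesquilinear form in $(\xi,k)$. So there is a bounded operator $S$ satisfying \eqref{eq-mates}. It is $B$-linear because
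\[
\langle S(bf_1^\dagger\otimes h_1),k\rangle=\langle h_1,R(f_1b^*\otimes k)\rangle=\langle S(f_1^\dagger\otimes h_1),b^*k\rangle.\qedhere
\]
\end{proof}

\subsection{Conjugations from Local Adjunctions}\label{sec-converse}

The following converse is not needed for parabolic induction. Its proof is the naturality argument of \cite[Theorems~3.2 and~3.10]{CCH2}.

\begin{proposition}
Every local adjunction $\Phi$ between $F$ and $E$ determines a bounded conjugation.
\end{proposition}

\begin{proof}
For $g\in M_{p,q}(F)$ put $g^\dagger=\Phi_{A^p,B^q}(g^*)\in M_{q,p}(E)$. This is a conjugate-linear bijection. By \eqref{eq-natural} we have $(agb)^\dagger=b^*g^\dagger a^*$ for matrices $a$ over $A^+$ and $b$ over $B^+$. Taking coordinate vectors for $a$ and $b$ gives $(g^\dagger)_{ji}=(g_{ij})^\dagger$.

The modules $A^p$ and $B^q$ are orthogonal summands of $\ell^2(A)$ and $\ell^2(B)$. So \eqref{eq-natural} identifies every $\Phi_{A^p,B^q}$ isometrically with a restriction of the single map $\Phi_{\ell^2(A),\ell^2(B)}$. That map is bounded, and by the open mapping theorem it is bounded below.
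\end{proof}

Thus $F$ and $E$ are local adjoints if and only if there is a bounded conjugation between them, and in that case they give two-sided adjoints on Hilbert space representations. These are Theorems~3.10 and~3.15 of \cite{CCH2}.

\section{Parabolic Induction}

Let $G$ be the group of real points of a connected reductive algebraic group over $\R$, with the conventions of \cite[Section~3]{CCH1}, and let $P=LN$ be a standard parabolic subgroup. Put $A=C^*_r(G)$ and $B=C^*_r(L)$. The correspondence $F=C^*_r(G/N)$ from $A$ to $B$ is a completion of $C_c^\infty(G/N)$, and $F\otimes_BK\cong\Ind_P^GK$ naturally in $K\in{}_B\cH$. See \cite{Clare} or \cite[Section~4]{CCH1}. We first recall how $C^*_r(N\backslash G)$ is defined.

\subsection{The Reduced Group C*-Algebra}

A \emph{pair} $\gamma=(Q,\sigma)$ for $G$ consists of a standard parabolic subgroup $Q$, with Levi factor $L_Q=M_QA_Q$, and the equivalence class of an irreducible square-integrable representation $\sigma$ of $M_Q$. The representations $\Ind_Q^G(\sigma\otimes\chi)$, for $\chi\in\widehat{A}_Q$, form a correspondence $\cM_\gamma$ from $A$ to $C_0(\widehat{A}_Q)$. We denote the action of $A$ on it by $\pi_\gamma$. Let $W_\gamma$ be the stabilizer of $\sigma$ in the finite group $N_G(L_Q)/L_Q$. Through the Knapp--Stein intertwining operators, $W_\gamma$ acts by $*$-automorphisms on the algebra $\Compact(\cM_\gamma)$ of compact operators on $\cM_\gamma$. Two pairs are \emph{associate} if their data $(L_Q,\sigma)$ are conjugate in $G$.

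\begin{theorem}[{\cite[Theorem~6.8]{CCH1}; see also \cite{Wassermann}}]\label{thm-structure}
As $\gamma$ runs over any set of representatives of the associate classes, the maps $\pi_\gamma$ give an isomorphism
\[
C^*_r(G)\xrightarrow{\ \cong\ }\bigoplus_\gamma\Compact(\cM_\gamma)^{W_\gamma}
\]
onto the $c_0$-direct sum of the fixed-point algebras.
\end{theorem}

Write $A_{[\gamma]}\subseteq A$ for the summand belonging to the class of $\gamma$. It is the common kernel of the maps attached to the other classes, so it does not change when we change the representative of $[\gamma]$. Hence for \emph{every} pair $\gamma$ the map $\pi_\gamma$ carries $A_{[\gamma]}$ isomorphically onto $\pi_\gamma(A)=\Compact(\cM_\gamma)^{W_\gamma}$. We may therefore define a linear contraction $\varphi_\gamma\colon\Compact(\cM_\gamma)\to A_{[\gamma]}$ by
\begin{equation}\label{eq-average}
\pi_\gamma\bigl(\varphi_\gamma(z)\bigr)=\frac1{|W_\gamma|}\sum_{w\in W_\gamma}w(z).
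\end{equation}
It satisfies $\varphi_\gamma(z^*)=\varphi_\gamma(z)^*$ and $\varphi_\gamma(z\pi_\gamma(a))=\varphi_\gamma(z)a$ for $a\in A$.

Let $r$ be the sum of the orders of the groups $N_G(L_Q)/L_Q$ over the finitely many standard parabolic subgroups $Q$. Associate pairs with the same $Q$ lie in one orbit of $N_G(L_Q)/L_Q$. So \emph{each associate class, and each group $W_\gamma$, has at most $r$ elements}.

\subsection{The Restriction Correspondence}

Let $\beta=(Q,\sigma)$ run over representatives of the associate classes of pairs for $L$. Then the $\beta'=(QN,\sigma)$ are distinct pairs for $G$, and induction in stages identifies the correspondence $F\otimes_B\cM_\beta$ with $\cM_{\beta'}$. Each $f\in F$ thus gives adjointable operators
\[
f_\beta\colon\cM_\beta\longrightarrow\cM_{\beta'},\qquad v\longmapsto f\otimes v .
\]
By the definition of the tensor product,
\begin{equation}\label{eq-components}
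e_\beta^*f_\beta=\pi_\beta(\langle e,f\rangle)\qquad\text{and}\qquad(afb)_\beta=\pi_{\beta'}(a)f_\beta\,\pi_\beta(b)
\end{equation}
for $e,f\in F$. Theorem~\ref{thm-structure} for $L$ now shows that $f_\beta^*f_\beta$, and hence $f_\beta$, is compact, and that $\|f_\beta\|\to0$ as $\beta\to\infty$.

\begin{definition}[{\cite[Definition~8.2]{CCH1}}]
The correspondence $E=C^*_r(N\backslash G)$ is the complex conjugate space $\{f^\dagger:f\in F\}$, with the bimodule structure \eqref{eq-conj} and the $A$-valued inner product
\begin{equation}\label{eq-inner}
\langle e^\dagger,f^\dagger\rangle=\sum_\beta\varphi_{\beta'}(e_\beta f_\beta^*).
\end{equation}
\end{definition}

The series converges because its terms tend to zero and at most $r$ of the $\beta'$ lie in any one associate class. By \eqref{eq-components} the form is Hermitian and $A$-linear, and $\langle be^\dagger,f^\dagger\rangle=\langle e^\dagger,b^*f^\dagger\rangle$. The remaining axioms for a correspondence are known from \cite{CCH1}, but they will also drop out of the proof below.

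\subsection{The Adjunction Theorems}\label{sec-estimate}

\begin{proposition}\label{prop-estimate}
The conjugation $f\mapsto f^\dagger$ from $C^*_r(G/N)$ to $C^*_r(N\backslash G)$ is bounded by $\sqrt r$.
\end{proposition}

\begin{proof}
Let $g\in M_{p,q}(F)$. Put $g_\beta=[(g_{ij})_\beta]$ and $z_\beta=g_\beta g_\beta^*$, a positive element of $M_p(\Compact(\cM_{\beta'}))$. We apply the maps $\pi_\beta$, $w$ and $\varphi_{\beta'}$ to matrices entrywise. The family $(\pi_\beta)$ is faithful on $B$, so by \eqref{eq-components}
\[
\|g\|^2=\sup_\beta\|\pi_\beta(g^*g)\|=\sup_\beta\|g_\beta^*g_\beta\|=\sup_\beta\|z_\beta\| .
\]
On the other hand, by \eqref{eq-inner} the matrix of inner products that computes $\|g^\dagger\|^2$ is
\[
c=\Bigl[\,\sum_j\langle (g_{ij})^\dagger,(g_{kj})^\dagger\rangle\Bigr]_{i,k}=\sum_\beta\varphi_{\beta'}(z_\beta)\in M_p(A).
\]
The matrices $w(z_\beta)$ averaged in \eqref{eq-average} are positive, each has norm $\|z_\beta\|$, and there are at most $r$ of them. So $\varphi_{\beta'}(z_\beta)$ is positive, with norm between $r^{-1}\|z_\beta\|$ and $\|z_\beta\|$. In turn $c$ dominates each of its terms, and at most $r$ terms contribute to each summand of $M_p(A)$. Therefore
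\[
c\ge0\qquad\text{and}\qquad r^{-1}\|g\|^2\le\|c\|\le r\|g\|^2 .
\]

For $1\times1$ matrices this says that \eqref{eq-inner} is positive and defines a norm equivalent to that of $F$. So $E$ is complete, and $B$ acts nondegenerately on it because $FB$ is dense in $F$. For general matrices, since $\|c\|=\|g^\dagger\|^2$, it is the asserted bound.
\end{proof}

Theorems~\ref{thm-modules} and~\ref{thm-reps} now apply, and they give Theorems~5.1 and~5.2 of \cite{CCH2}, respectively.

\begin{theorem}\label{thm-main}
There is a local adjunction $\Phi$ between $C^*_r(G/N)$ and $C^*_r(N\backslash G)$. All the maps $\Phi_{X,Y}$ and their inverses have norm at most $\sqrt r$. \qed
\end{theorem}

\begin{theorem}\label{thm-tempered}
On tempered unitary representations, the functor
\[
\Res^G_P\colon H\longmapsto C^*_r(N\backslash G)\otimes_{C^*_r(G)}H
\]
is both a left and a right adjoint of $\Ind_P^G$. \qed
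\end{theorem}

Representation theory entered the argument only through the construction of the inner product \eqref{eq-inner}. Finding a geometric construction of such an inner product, independent of Theorem~\ref{thm-structure}, is the problem raised at the end of \cite{CCH2}. We have not addressed it here.

\end{document}
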